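\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Half}{\mathcal H}
\newcommand{\FM}{\mathbb M}
\newcommand{\FMcusp}{\mathbb S}
\newcommand{\XN}{\bar{\mathcal X}(N)}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\FJ}{FJ}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\IM}{Im}
\newcommand{\smallmat}[4]{\left(\begin{smallmatrix}{#1}&{#2}\\{#3}&{#4}\end{smallmatrix}\right)}
\newcommand{\tzzw}{\smallmat{\tau}{z}{z}{\omega}}
\newcommand{\ff}{\mathfrak f}
\newcommand{\tphi}{\widetilde\phi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\begin{document}
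\title[Convergence of Formal Series]{A short proof that formal series of Jacobi forms converge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aoki, Ibukiyama, and Poor showed that a formal series of Jacobi forms obeying
a single involution condition is the Fourier-Jacobi expansion of a paramodular form.
We give a short elementary proof for every level, weight, and sign.
It rests on one inequality, which bounds a Jacobi form of large index by its
Fourier coefficients of low order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}
\label{secintro}

The paramodular group of level $N$ is
$$
K(N)=\Sp(4,\Q)\cap
\begin{pmatrix}
\Z & N\Z & \Z & \Z\\
\Z & \Z & \Z & \frac1N\Z\\
\Z & N\Z & \Z & \Z\\
N\Z & N\Z & N\Z & \Z
\end{pmatrix},
$$
and its Siegel modular forms of weight $k$ make up the space $M_k(K(N))$ of
paramodular forms. These have a theory of newforms~\cite{RS} and, in weight two,
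a conjectural correspondence with abelian surfaces~\cite{BK}, so one would like
to describe them through simpler objects.
\smallskip

Expanding $f\in M_k(K(N))$ in its last variable, with $e(\omega)=e^{2\pi i\omega}$,
produces Jacobi forms $\phi_m\in J_{k,Nm}$:
$$
f\tzzw=\sum_{m=0}^\infty\phi_m(\tau,z)e(Nm\omega),\quad
\phi_m(\tau,z)=\sum_{n,r}c(n,r;\phi_m)e(n\tau+rz).
$$
We record them in the formal series $\FJ(f)=\sum_m\phi_m\xi^{Nm}$, an element of
$\FM(k,N)=\prod_{m\ge0}J_{k,Nm}$. When $f$ lies in the eigenspace
$M_k(K(N))^\epsilon$ of the paramodular Fricke involution, the $\phi_m$ are tied
together by the \emph{involution condition}
\begin{equation}
\label{eqinv}
c(n,r;\phi_m)=(-1)^k\epsilon\,c(m,r;\phi_n)\qquad(n,m\ge0,\ r\in\Z).
\end{equation}
Write $\FM(k,N,\epsilon)$ for the space of all elements of $\FM(k,N)$ that
obey~\eqref{eqinv}. No growth condition is imposed. The purpose of this article is
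to give a direct proof of the following theorem of Aoki, Ibukiyama, and Poor~\cite{AIP}.

\begin{theorem}[Main Theorem]
\label{thmainintro}
For every level $N\ge1$, integral weight $k\ge0$, and sign $\epsilon$,
the expansion $\FJ$ carries $M_k(K(N))^\epsilon$ isomorphically onto $\FM(k,N,\epsilon)$.
\end{theorem}

Level one is due to Aoki~\cite{Aoki00}. Ibukiyama, Poor, and Yuen~\cite{IPY} treated
$N\le4$, and obtained the theorem for all $N$ under a growth hypothesis.
The proof in~\cite{AIP} removes that hypothesis in several stages.
Bounds on vanishing orders show that a formal series is algebraic over the ring of
paramodular forms. Algebraicity yields symmetry under a subgroup of finite index in
$\Gamma^0(N)$, and hence convergence on a dense set in the cuspidal case.
A normal families argument makes a multiple of the series holomorphic, a study of
divisors removes the multiplier, and the remaining cases are reduced to
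cusp forms of sign $+1$. We know of no other earlier proof for general~$N$.
\smallskip

Convergence theorems for other groups were proven by Bruinier~\cite{Bruinier},
Raum~\cite{Raum15,Raum26}, Bruinier and Raum~\cite{BR15,BR24}, and
Pollack~\cite{Pollack24,Pollack26}. Pollack's method is the closest to ours.
He bounds a cusp form by its initial Fourier coefficients, evaluating the Fourier
series at a maximum point and absorbing the tail, and he feeds this
``quantitative Sturm bound'' into an induction. We take this scheme from him.
For a Jacobi form, however, his initial coefficients are those of small
discriminant, and he reaches them by reduction theory, using Levi symmetries and
expansions at all cusps. These are not available in Theorem~\ref{thmainintro};
compare \cite[Remark~1.5 and \S1.3]{Pollack26}.
\smallskip

The new step here is to move the maximum point, by Dirichlet's box principle, to a
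place where the terms with small $n$ control the Fourier series.
For a suitable norm, all large $m$, and all $\phi\in J_{k,Nm}$, this gives
\begin{equation}
\label{eqkey}
\|\phi\|\le2^{k+1}\sum_{0\le n\le m/2}\ \sum_{r\in\Z}|c(n,r;\phi)|.
\end{equation}
For $\phi=\phi_m$, condition~\eqref{eqinv} turns each coefficient on the right into
a coefficient of some $\phi_n$ with $n\le m/2$. Thus doubling $m$ costs only a
polynomial factor, the norms $\|\phi_m\|$ grow subexponentially, and the series
converges. Cusp forms and noncusp forms, of both signs, are treated together.
The whole convergence proof consists of Section~\ref{secnorms} and
Proposition~\ref{propconv}. Section~\ref{secformal} reproves the known passage from
convergence to modularity, so that only textbook facts are quoted.
\smallskip

The same inequality justifies computing paramodular forms from truncated series.
Let $\FM(k,N,\epsilon)[d]$ consist of the $(\phi_m)\in\prod_{m=0}^dJ_{k,Nm}$ that
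obey~\eqref{eqinv} for $n,m\le d$. We recover the qualitative part of
\cite[Corollary~1.2]{AIP}.

\begin{cor}
\label{corintro}
Once $d$ is large enough, truncating the Fourier-Jacobi expansion identifies
$M_k(K(N))^\epsilon$ with $\FM(k,N,\epsilon)[d]$.
\end{cor}

\section{Notation.}
\label{secnotation}

Put $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$, and fix $N\in\N$, $k\in\N_0$, and
$\epsilon\in\{\pm1\}$. A matrix $U$ has transpose $U'$ and inverse transpose $U^*$.
The Siegel upper half space of degree $n$ is $\Half_n$. For
$(\tau,z)\in\Half_1\times\C$ we always write $\tau=u+iv$ and $z=\alpha\tau+\beta$
with $u,v,\alpha,\beta\in\R$, so that $\alpha=\IM(z)/v$.
\smallskip

A Jacobi form $\phi\in J_{k,M}$ of index $M\in\N_0$, see~\cite{EZ}, is a holomorphic
function on $\Half_1\times\C$ such that
\begin{align*}
\phi\left(\tfrac{a\tau+b}{c\tau+d},\tfrac{z}{c\tau+d}\right)
&=(c\tau+d)^k\,e\!\left(\tfrac{Mcz^2}{c\tau+d}\right)\phi(\tau,z),
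&&\smallmat abcd\in\SL(2,\Z),\\
\phi(\tau,z+\lambda\tau+\kappa)
&=e\!\left(-M(\lambda^2\tau+2\lambda z)\right)\phi(\tau,z),
&&\lambda,\kappa\in\Z,
\end{align*}
and such that $c(n,r;\phi)=0$ unless $n\ge0$ and $r^2\le4Mn$.
Sums over $(n,r)$ are taken over this range. The Fourier series converges
absolutely, and the matrix $-I$ gives $c(n,-r;\phi)=(-1)^kc(n,r;\phi)$.
\smallskip

For $g=\smallmat ABCD\in\Sp(4,\R)$ and $\Omega=\tzzw\in\Half_2$, set
$$
(f|_kg)(\Omega)=\det(C\Omega+D)^{-k}f\left((A\Omega+B)(C\Omega+D)^{-1}\right).
$$
The space $M_k(K(N))$ consists of the holomorphic $f$ fixed by $K(N)$.
The Fricke involution $\mu_N=\smallmat{F_N^*}00{F_N}$, with
$F_N=\frac1{\sqrt N}\smallmat01{-N}0$, normalizes $K(N)$, and a superscript
$\epsilon$ selects the forms with $f|_k\mu_N=\epsilon f$.
By the Koecher principle~\cite{Freitag}, a paramodular form has an expansion
$f(\Omega)=\sum_ta(t;f)e(\tr(t\Omega))$, absolutely and locally uniformly
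convergent, over
$$
\XN=\left\{t=\smallmat n{r/2}{r/2}{Nm}\ge0:\ n,r,m\in\Z\right\}.
$$
It belongs to the space $S_k(K(N))$ of cusp forms when
$(f|_k\sigma)\smallmat\tau00{iw}\to0$ as $w\to+\infty$ for all
$\sigma\in\Sp(4,\Q)$ and $\tau\in\Half_1$. In that case $a(t;f)=0$ for singular~$t$.
\smallskip

Finally, let $e_2=(0,1,0,0)'$ and $P=\{g\in\Sp(4,\Z):ge_2=e_2\}$.
A symplectic matrix fixing $e_2$ has last row $(0,0,0,1)$, so $P\subseteq K(N)$.
This is the Jacobi group: the two transformation laws above say exactly that
$\phi(\tau,z)e(M\omega)$ is fixed by $P$ under $|_k$, see \cite[\S6]{EZ}.

\section{Formal Series.}
\label{secformal}

In this section we check that convergence is the only obstacle to the Main Theorem.
The results are not new. Lemma~\ref{lemgen} is due to Gritsenko~\cite{Gritsenko},
Proposition~\ref{propmodular} is essentially in~\cite{IPY}, and Lemma~\ref{lemcusp}
is deduced in~\cite{AIP} from Reefschl\"ager's description of the cusps.

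\begin{lemma}
\label{lemgen}
The subgroups $P$ and $\mu_NP\mu_N^{-1}$ generate $K(N)$.
\end{lemma}

\begin{proof}
Write the vector $(x_1,x_2,x_3,Nx_4)'$ as two pairs, $[x_1,x_3\,|\,x_2,x_4]$.
The group $P$ contains a copy of $\SL(2,\Z)$ that acts on the left pair alone.
Since $\mu_N[X\,|\,Y]=[\sqrt N\,Y\,|\,{-X}/\sqrt N]$, its conjugate by $\mu_N$ acts
on the right pair alone. Let $H\subseteq K(N)$ be the product of these two copies.
The translation $T=\smallmat IS0I\in P$ with $S=\smallmat0110$ acts by
$$
T[x_1,x_3\,|\,x_2,x_4]=[x_1+Nx_4,\,x_3\,|\,x_2+x_3,\,x_4].
$$

Any $g\in K(N)$ is an automorphism of the lattice on which all $x_i$ are integers.
So the coordinates $x_i$ of $ge_2$ are integers with no common factor, and the left
pair is divisible by $N$ by the shape of $g$. An element of $H$ therefore takes
$ge_2$ to some $[0,Na\,|\,0,b]$ with $\gcd(Na,b)=1$, and we continue with
\begin{align*}
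[0,Na\,|\,0,b]&\xrightarrow{\ T\ }[Nb,Na\,|\,Na,b]\xrightarrow{\ H\ }[N,0\,|\,0,1]\\
&\xrightarrow{T^{-1}}[0,0\,|\,0,1]\xrightarrow{\ H\ }[0,0\,|\,1,0]=e_2.
\end{align*}
Thus we may assume $ge_2=e_2$, so that $g$ has last row $(0,0,0,1)$.
Only the entry $g_{24}\in\frac1N\Z$ can fail to be an integer. Left multiplication
by the element $x_2\mapsto x_2+x_4$ of $H$ adds $\frac1N$ to this entry and changes
nothing else, so a power of that element moves $g$ into $P$.
\end{proof}

To a formal series $\ff=\sum_m\phi_m\xi^{Nm}\in\FM(k,N)$ we attach the Fourier series
\begin{equation}
\label{eqseries}
\sum_{m,n,r}c(n,r;\phi_m)\,e(n\tau+rz+Nm\omega).
\end{equation}

\begin{prop}
\label{propmodular}
Suppose that~\eqref{eqseries} converges absolutely and locally uniformly on
$\Half_2$, with sum $f$. Then $f\in M_k(K(N))^\epsilon$ if and only if
$\ff\in\FM(k,N,\epsilon)$.
\end{prop}

\begin{proof}
The function $f$ is holomorphic, and it is fixed by $P$ because each term
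$\phi_m(\tau,z)e(Nm\omega)$ is. In
$(f|_k\mu_N)\tzzw=f\smallmat{N\omega}{-z}{-z}{\tau/N}$, the coefficient of
$e(n\tau+rz+Nm\omega)$ is $c(m,-r;\phi_n)=(-1)^kc(m,r;\phi_n)$.
Hence $f|_k\mu_N=\epsilon f$ is equivalent to~\eqref{eqinv}. When this holds,
$f$ is also fixed by $\mu_NP\mu_N^{-1}$, and so by $K(N)$.
\end{proof}

Let $\FMcusp(k,N,\epsilon)\subseteq\FM(k,N,\epsilon)$ be the subspace where
$c(n,r;\phi_m)=0$ whenever $r^2=4Nmn$; that is, $\phi_0=0$ and the other $\phi_m$
are Jacobi cusp forms. The next lemma serves only to match this subspace with
$S_k(K(N))^\epsilon$.

\begin{lemma}
\label{lemcusp}
If $f\in M_k(K(N))$ has $a(t;f)=0$ for all singular $t$, then $f$ is a cusp form.
\end{lemma}

\begin{proof}
Let $\sigma\in\Sp(4,\Q)$. With $H$ as above, some $h\in H$ gives
$h\sigma e_2=(x_1,x_2,0,0)'$. Take $U\in\SL(2,\Q)$ with second column $(x_1,x_2)'$.
Then $h\sigma=\smallmat U00{U^*}p$ with $pe_2=e_2$, and $f|_k\sigma=f_1|_kp$ for
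$f_1(\Omega)=f(U\Omega U')$. The Fourier series of $f_1$ involves only definite
indices, so $f_1\to0$ as $\IM\omega\to+\infty$ with $\tau,z$ fixed.
The same holds for $f_1|_kp$, because $p$ commutes with translation in $\omega$
and its factor of automorphy does not involve~$\omega$.
\end{proof}

\section{Norms of Jacobi Forms.}
\label{secnorms}

This section concerns a single Jacobi form and ends with inequality~\eqref{eqkey}.
For $\phi\in J_{k,M}$, put $\tphi(\tau,z)=e^{-2\pi M\alpha^2v}|\phi(\tau,z)|$.
The transformation laws of $\phi$ take the familiar form
\begin{equation}
\label{eqlaws}
\tphi\left(\tfrac{a\tau+b}{c\tau+d},\tfrac z{c\tau+d}\right)=|c\tau+d|^k\,\tphi(\tau,z),
\qquad\tphi(\tau,z+\lambda\tau+\kappa)=\tphi(\tau,z),
\end{equation}
and the Fourier expansion gives
\begin{equation}
\label{eqspecial}
\tphi(\tau,\alpha\tau+\beta)
=\Bigl|\sum_{n,r}c(n,r;\phi)\,e(r\beta)\,e\bigl((n+r\alpha+M\alpha^2)\tau\bigr)\Bigr|.
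\end{equation}
Every exponent $n+r\alpha+M\alpha^2$ is nonnegative, since $r^2\le4Mn$.
For rational $\alpha,\beta$, the series in~\eqref{eqspecial} is the specialization
of $\phi$ to a torsion point, which comes from~\cite{EZ} and is also used
in~\cite{Aoki22,AIP}.

\begin{defn}
For $\phi\in J_{k,M}$, let
$\|\phi\|=\sup\{\tphi(\tau,z):\IM\tau=\frac12,\ z\in\C\}$.
\end{defn}

By~\eqref{eqlaws} we may restrict the supremum to the compact set
$|u|,|\alpha|,|\beta|\le\frac12$, so it is finite and is attained there.
The first lemma is Hecke's estimate, with a constant that does not depend on the index.

\begin{lemma}
\label{lemhecke}
Every $\phi\in J_{k,M}$ satisfies $|c(n,r;\phi)|\le e^{2\pi}(n+1)^k\|\phi\|$
for all $n\in\N_0$ and $r\in\Z$.
\end{lemma}

\begin{proof}
We first show that $\tphi\le\|\phi\|$ wherever $v\ge\frac12$.
Fix $\beta\in\R$ and a rational $\alpha$ with denominator $D$.
The series in~\eqref{eqspecial} is then a power series in $e(\tau/D^2)$, convergent
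on the open unit disk. By the maximum principle, its modulus on $v\ge\frac12$ is at
most its maximum on $v=\frac12$, and so at most $\|\phi\|$.
Irrational $\alpha$ follow by continuity.

Now let $v\le1$, and choose $\smallmat abcd\in\SL(2,\Z)$ that moves $\tau$ to a point
of imaginary part at least $\frac12$. Since $|c\tau+d|\ge v$,
equation~\eqref{eqlaws} gives $\tphi(\tau,z)\le v^{-k}\|\phi\|$.
For real $z$ we have $\tphi=|\phi|$, and therefore
$$
|c(n,r;\phi)|=\Bigl|\int_0^1\!\!\int_0^1\phi(\tau,\beta)\,e(-n\tau-r\beta)\,du\,d\beta\Bigr|
\le e^{2\pi nv}v^{-k}\|\phi\|.
$$
Take $v=1/(n+1)$.
\end{proof}

The second lemma makes $\alpha$ small while keeping $v$ away from zero, again
uniformly in the index.

\begin{lemma}
\label{lembox}
Let $\phi\in J_{k,M}$ and $Q\in\N$. There is a point
$(\tau_1,z_1)\in\Half_1\times\C$, with $v_1=\IM\tau_1$ and $\alpha_1=\IM(z_1)/v_1$,
such that
$$
|\alpha_1|\le\frac1Q,\qquad v_1\ge\frac1{8Q^2},\qquad\|\phi\|\le2^k\,\tphi(\tau_1,z_1).
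$$
\end{lemma}

\begin{proof}
Choose $(\tau,z)$ with $v=\frac12$, $|u|,|\alpha|,|\beta|\le\frac12$, and
$\tphi(\tau,z)=\|\phi\|$. The $(Q+1)^2$ numbers $d\alpha-c\beta$, for integers
$0\le c,d\le Q$, lie in an interval of length $Q$. If we cut it into $Q^2$ equal
pieces, two of the numbers fall into the same piece. Subtracting the two pairs
$(c,d)$ and removing any common factor, we find coprime $c,d$ with
$$
|c|,|d|\le Q,\qquad|d\alpha-c\beta|\le1/Q.
$$
Complete them to $\smallmat abcd\in\SL(2,\Z)$ and set
$(\tau_1,z_1)=\left(\frac{a\tau+b}{c\tau+d},\frac z{c\tau+d}\right)$. Then
$$
v_1=\frac v{|c\tau+d|^2},\qquad
\IM z_1=\frac{\IM\bigl((\alpha\tau+\beta)(c\bar\tau+d)\bigr)}{|c\tau+d|^2}
=(d\alpha-c\beta)\,v_1,
$$
which gives the first inequality. The other two follow from
$\frac12\le|c\tau+d|\le2Q$ and~\eqref{eqlaws}.
\end{proof}

\begin{prop}
\label{propkey}
There is an $m_0\in\N$, depending only on $k$ and $N$, such that for all $m\ge m_0$
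and all $\phi\in J_{k,Nm}$,
$$
\|\phi\|\le2^{k+1}\sum_{n\le m/2}\ \sum_r|c(n,r;\phi)|.
$$
\end{prop}

\begin{proof}
Apply Lemma~\ref{lembox} with $Q=6N$. By~\eqref{eqspecial},
$$
\|\phi\|\le2^k\sum_{n,r}|c(n,r;\phi)|\,e^{-2\pi v_1(n+r\alpha_1+Nm\alpha_1^2)}.
$$
For $n\le m/2$, bound the exponential by $1$. For $n>m/2$ we have
$r^2\le4Nmn\le8Nn^2$, so $|r|\le3Nn$ and $|r\alpha_1|\le n/2$.
The exponential is then at most $e^{-\pi v_1n}\le e^{-\delta n}$, where
$\delta=\pi/(8Q^2)$. Using Lemma~\ref{lemhecke} on these terms, we obtain
$$
\|\phi\|\le2^k\sum_{n\le m/2}\sum_r|c(n,r;\phi)|
+\|\phi\|\sum_{n>m/2}2^ke^{2\pi}(6Nn+1)(n+1)^ke^{-\delta n}.
$$
The last sum is a tail of a convergent series whose terms depend only on $k$ and $N$.
Choose $m_0$ so that it is at most $\frac12$ for $m\ge m_0$, and subtract
$\frac12\|\phi\|$ from both sides.
\end{proof}

\section{Main Theorem.}
\label{secmain}

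We now bring in the involution condition, which turns Proposition~\ref{propkey}
into a recursion for the norms.

\begin{prop}
\label{propconv}
Let $\ff=\sum_m\phi_m\xi^{Nm}\in\FM(k,N,\epsilon)$. For each $\eta>0$ there is a
constant $B$ with $\|\phi_m\|\le Be^{\eta m}$ for all $m\in\N_0$. Consequently the
series~\eqref{eqseries} converges absolutely and locally uniformly on $\Half_2$.
\end{prop}

\begin{proof}
Let $m\ge m_0$. Proposition~\ref{propkey} and condition~\eqref{eqinv} give
$$
\|\phi_m\|\le2^{k+1}\sum_{n\le m/2}\ \sum_{r^2\le4Nmn}|c(m,r;\phi_n)|.
$$
There are at most $(m+1)(4Nm+1)$ terms, and
$|c(m,r;\phi_n)|\le e^{2\pi}(m+1)^k\|\phi_n\|$ by Lemma~\ref{lemhecke}. Hence
\begin{equation}
\label{eqrecursion}
\|\phi_m\|\le Cm^{k+2}\max_{n\le m/2}\|\phi_n\|\qquad(m\ge m_0)
\end{equation}
for some $C=C(k,N)$. Choose $m_1\ge m_0$ so that $Cm^{k+2}\le e^{\eta m/2}$ for
$m>m_1$, and let $B=\max_{m\le m_1}\|\phi_m\|$. The bound
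$\|\phi_m\|\le Be^{\eta m}$ is clear for $m\le m_1$. For $m>m_1$ it follows by
induction, since~\eqref{eqrecursion} gives
$\|\phi_m\|\le e^{\eta m/2}\cdot Be^{\eta m/2}$.

On a compact subset of $\Half_2$ we have $\pi\IM\Omega\ge\eta I$ for some $\eta>0$.
There $|e(\tr(t\Omega))|\le e^{-2\eta\tr(t)}\le e^{-2\eta(n+m)}$ for $t\in\XN$.
By Lemma~\ref{lemhecke} and the bound just proven, \eqref{eqseries} is majorized by
$$
e^{2\pi}B\sum_{m,n\ge0}\bigl(4\sqrt{Nmn}+1\bigr)(n+1)^k\,e^{\eta m}e^{-2\eta(n+m)},
$$
which is finite.
\end{proof}

\begin{theorem}[Main Theorem]
\label{thmain}
For all $N\in\N$, $k\in\N_0$, and $\epsilon\in\{\pm1\}$, the Fourier-Jacobi expansion
gives isomorphisms
$$
M_k(K(N))^\epsilon\cong\FM(k,N,\epsilon)\quad\text{and}\quad
S_k(K(N))^\epsilon\cong\FMcusp(k,N,\epsilon).
$$
\end{theorem}

\begin{proof}
A form $f\in M_k(K(N))^\epsilon$ is the sum of the series~\eqref{eqseries} attached
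to $\FJ(f)$. So the linear map $\FJ$ is injective, and its image lies in
$\FM(k,N,\epsilon)$ by Proposition~\ref{propmodular}.
Conversely, let $\ff\in\FM(k,N,\epsilon)$. Its series~\eqref{eqseries} converges by
Proposition~\ref{propconv}. The sum $f$ lies in $M_k(K(N))^\epsilon$ by
Proposition~\ref{propmodular}, and $\FJ(f)=\ff$ by construction.
Finally, cusp forms have no singular Fourier coefficients, and
Lemma~\ref{lemcusp} is the converse. Thus $f$ is a cusp form exactly when
$\ff\in\FMcusp(k,N,\epsilon)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corintro}]
Let $d\ge m_0$. An element of the kernel of the truncation
$\FM(k,N,\epsilon)[d+1]\to\FM(k,N,\epsilon)[d]$ has $c(n,r;\phi_{d+1})=0$ for all
$n\le d$ by~\eqref{eqinv}. Then $\|\phi_{d+1}\|=0$ by Proposition~\ref{propkey},
and $\phi_{d+1}=0$ by Lemma~\ref{lemhecke}. The truncations are thus eventually
injective. Since spaces of Jacobi forms have finite dimension
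\cite[Theorem~1.1]{EZ}, they are eventually bijective. The inverse limit
$\FM(k,N,\epsilon)$ therefore maps isomorphically onto $\FM(k,N,\epsilon)[d]$ for
large $d$, and Theorem~\ref{thmain} applies.
\end{proof}

\section{Concluding Remarks.}
\label{secconclusions}

Convergence needs much less than the involution condition.
Proposition~\ref{propconv} used only the inequalities
$|c(n,r;\phi_m)|\le|c(m,r;\phi_n)|$, for large $m$ and $n\le m/2$.
The range can even be narrowed to $n\le\theta m$ for any fixed $0<\theta<\frac12$,
by taking $Q\ge4\sqrt{N/\theta}$ in the proof of Proposition~\ref{propkey}.
The exact equalities~\eqref{eqinv} matter only for the modularity of the sum.
\smallskip

Read as a vanishing theorem, Proposition~\ref{propkey} is weaker than the bounds of
Aoki~\cite{Aoki22} and of Li and Wang~\cite{LiWang}. Likewise, our $m_0$ is much
larger than the threshold $\frac16Nk$ beyond which the truncations are shown to be
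injective in~\cite{AIP}, and that threshold remains the one to use in computations.
The advantage of~\eqref{eqkey} is that it still gives information when the initial
coefficients are small rather than zero.
\smallskip

The analogue of the Main Theorem for Jacobi forms of lattice index is stated as
Conjecture~5.3 in~\cite{LiWang}. Our proof does not cover it as it stands.
In higher rank $\alpha$ and $\beta$ are vectors, and there need not be coprime $c,d$
for which $d\alpha-c\beta$ is small, even modulo the lattice.

\end{document}
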